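\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The growth rate of bilinear systems]
{Approximating the growth rate of bilinear systems with arbitrary signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract. A bilinear system produces vectors by combining copies of some starting vectors with bilinear maps, under all possible bracketings. The largest exponential rate at which these vectors grow extends the joint spectral radius from words to trees, and it governs many extremal counting problems. This rate is known to be computable when all coefficients are non-negative. We prove that it is computable for all rational coefficients, and we give an approximation scheme.

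For a system of dimension $d$ with one starting vector and one map, relative accuracy $1-\epsilon$ is reached with a number of arithmetic operations polynomial in $d^{1/\epsilon}$ and in the length of the input. For non-negative coefficients the same bound holds for the number of bit operations. The scheme combines Kronecker and semi-definite liftings with a ratio test whose number of iterations depends only on the dimension. For arbitrary signs, a deterministic polynomial bound on bit operations would derandomize polynomial identity testing.

We also show, without sign conditions, that periodic trees approach the growth rate $\lambda$ at a speed that depends only on $d$, and that vectors built from $n$ starting vectors have norm $O(n^r\lambda^n)$ when $\lambda>0$. As a consequence, integer systems grow either polynomially or exponentially, and the alternative is decidable.

\section{Introduction}

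A \emph{bilinear system} on $V=\R^d$ is a list of starting vectors $s_1,\dots,s_p\in V$ and a list of bilinear maps $B_1,\dots,B_q:V\times V\to V$. By a \emph{tree} we mean a finite ordered rooted tree in which each inner node has two children, each leaf has a label in $\{1,\dots,p\}$, and each inner node has a label in $\{1,\dots,q\}$. We write $|T|$ for the number of leaves of $T$. The \emph{value} of a leaf with label $i$ is $s_i$. A tree whose root has label $j$ and subtrees $T',T''$ has value
$$v(T)=B_j(v(T'),v(T'')).$$
The \emph{growth rate} of the system is
\begin{equation}\label{def}
\lambda=\limsup_{n\to\infty} g(n)^{1/n},\qquad g(n)=\max_{|T|=n}\|v(T)\| .
\end{equation}
It does not depend on the norm. Unless we say otherwise, the norm of a vector is the largest absolute value of its entries.

When the starting vectors are matrices and the only map is the matrix product, the bracketing is irrelevant and $\lambda$ is the joint spectral radius. The general notion, with $p=q=1$, was introduced by Rote \cite{Rote}. He used it to show that the largest number of minimal dominating sets in a tree of order $n$ is of order $95^{n/13}$, and he asked how fast a general bilinear operation can grow. Rosenfeld \cite{Ros1} showed that the same framework covers every family of vertex sets of trees that is definable in monadic second order logic.

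Rosenfeld also obtained a converging sequence of upper bounds on $\lambda$ from invariant polytopes \cite{Ros1}. He proved that comparing $\lambda$ with $1$ is undecidable, and he raised the question whether $\lambda$ is computable, that is, whether it can be approximated to any prescribed precision \cite{Ros2}. The difficulty is to certify lower bounds. Bui resolved it for non-negative systems. For non-negative maps and a positive starting vector, he proved that (\ref{def}) is a limit and that $g(n)$ is within polynomial factors of $\lambda^n$ \cite{Bui1,Bui2}. For a non-negative starting vector, he expressed $\lambda$ through the diagonal entries of matrices attached to periodic trees, and deduced computability \cite{Bui3}. These arguments use the absence of cancellation. To our knowledge, computability has remained open for coefficients of arbitrary sign, and no polynomial time approximation scheme was known even for non-negative coefficients.

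We settle both questions. We say that $\zeta$ has \emph{relative accuracy} $\mu$ if $\mu\zeta\le\lambda\le\zeta$. For a rational system, Theorem \ref{main} produces an approximation of relative accuracy $1-\epsilon$ with a number of arithmetic operations that is polynomial in the length of the input, in $k$ and in
$$\binom{d+k-1}{k}\le\min\{d^k,(k+1)^{d-1}\},\qquad k=\lceil \epsilon^{-1}\log_2(128pq)\rceil .$$
In particular, $\lambda$ is computable. The count is polynomial in $d$ when $p,q,\epsilon$ are fixed, and it is polynomial in $1/\epsilon$ when $d$ is fixed. For non-negative systems, Theorem \ref{bit} gives the same bound on a Turing machine.

The method comes from the work of Blondel and Nesterov \cite{BN} on the joint spectral radius; see also Protasov \cite{Pro}. In the presence of an invariant cone, the largest product is comparable with the sum of all products, up to a constant factor per letter. A semi-definite lifting creates such a cone, and a Kronecker power of order $k$ replaces the factor by its $k$-th root. Since there are only exponentially many trees, these steps carry over to bilinear systems. One obstacle is new. The sum over all words is a power of a single matrix, whereas the sum over all trees is described by a system of quadratic equations, and we need to locate the radius of convergence of its solution. We show that a fixed number of steps of the natural iteration, followed by one comparison in the cone, locates it within an absolute constant.

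Section \ref{cone} establishes this test for systems with an invariant cone. Sections \ref{kron} and \ref{sdp} describe the two liftings. Section \ref{impl} assembles the algorithm and applies it to products of matrices constrained by a context-free language. Section \ref{hard} explains the limits of the running time bounds. In Section \ref{per} we prove a quantitative version of the Berger--Wang formula for trees and derive the polynomial bound on $g(n)/\lambda^n$. The last section lists some remaining questions.

\section{Approximation for systems with an invariant cone}\label{cone}

In this section the system acts on a real space of dimension $D$. A cone $K$ in this space is \emph{proper} if it is closed and convex, has interior points, and satisfies $K\cap(-K)=\{0\}$. We write $x\preceq y$ when $y-x\in K$. We assume that the system \emph{leaves $K$ invariant}, which means that
$$s_i\in K,\qquad B_j(K,K)\subseteq K\qquad\text{for all } i,j.$$
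All values then lie in $K$. Because $K$ is proper, we can fix a linear functional $\phi$ with $\phi(x)\ge\|x\|$ for all $x\in K$. Put
$$\bar s=\sum_i s_i,\qquad \bar B=\sum_j B_j,\qquad \bar v_n=\sum_{|T|=n}v(T),\qquad \sigma=\limsup_{n\to\infty}\|\bar v_n\|^{1/n}.$$
We call $\sigma$ the \emph{total rate} of the system.

\begin{lemma}\label{summax}
If the system leaves a proper cone invariant, then
$$\frac{\sigma}{4pq}\le\lambda\le\sigma .$$
\end{lemma}

\begin{proof}
There are at most $4^n$ unlabelled trees with $n$ leaves, so $\|\bar v_n\|\le(4pq)^ng(n)$. On the other hand,
\begin{equation}\label{abs}
g(n)\le\sum_{|T|=n}\|v(T)\|\le\phi(\bar v_n).
\end{equation}
Take $n$-th roots in both inequalities.
\end{proof}

The cone cannot be dispensed with. For the cross product on $\R^3$ with starting vectors $e_1,e_2$, antisymmetry gives $\bar v_n=0$ for all $n\ge2$, although $\lambda=1$.

To estimate $\sigma$, fix $z>0$ and consider the iteration
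\begin{equation}\label{iter}
X_0=0,\qquad X_{h+1}=z\bar s+\bar B(X_h,X_h).
\end{equation}
By induction, $X_h$ is the sum of $z^{|T|}v(T)$ over all trees of height less than $h$, where a single leaf has height $0$. This is the standard iteration for monotone polynomial equations, and it can converge very slowly \cite{EKL,EY}. We shall see that it converges quickly in the order of the cone as soon as $z$ is a constant factor below $1/\sigma$. We need an elementary fact about powers of an operator. The spectral radius of $J$ is denoted by $\rho(J)$.

\begin{lemma}\label{power}
Let $J$ be an operator on a real normed space of dimension at most $D$, where $D\geq1$. If $\|J\|\le2$ and $\rho(J)\le1/4$, then $\|J^{4D}\|\le1/16$.
\end{lemma}

\begin{proof}
Put $h=4D$. Let $\alpha_1,\dots,\alpha_m$ be the eigenvalues of $J$, listed with multiplicity. By Newton's interpolation formula, the remainder of $x^h$ modulo the characteristic polynomial of $J$ is
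$$\sum_{l}r_lx^l=\sum_{j=0}^{m-1}c_j\,(x-\alpha_1)\cdots(x-\alpha_j),$$
where $c_j$ is the sum of all monomials of degree $h-j$ in $\alpha_1,\dots,\alpha_{j+1}$. There are $\binom hj$ such monomials. The coefficients $r_l$ are real, and the Cayley--Hamilton theorem gives
$$\|J^h\|\le\sum_l|r_l|2^l\le\sum_{j=0}^{m-1}\binom hj\Big(\frac14\Big)^{h-j}\Big(\frac94\Big)^j\le 2^{-h}\,9^{D-1}\le\frac1{16}.\qedhere$$
\end{proof}

We can now state the test.

\begin{theorem}\label{test}
Suppose that a system of dimension $D$ leaves a proper cone invariant, and define $X_h$ by {\rm(\ref{iter})}.
\begin{enumerate}
\item If $X_{h+1}\preceq 2X_h$ for some $h$, then $z\sigma\le4$.
\item If $z\sigma\le1/4$, then $X_{4D+1}\preceq\frac{16}{15}X_{4D}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The vector $Y=X_h/2$ satisfies
$$\frac z4\,\bar s+\bar B(Y,Y)=\frac14X_{h+1}\preceq Y .$$
The map $x\mapsto\bar B(x,x)$ is monotone on $K$. Hence all the iterates (\ref{iter}) with parameter $z/4$ are bounded by $Y$ in the order of the cone. It follows that $(z/4)^n\|\bar v_n\|\le\phi(Y)$ for all $n$, and so $z\sigma\le4$.

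(2) By (\ref{abs}), the series $X=\sum_Tz^{|T|}v(T)$ converges absolutely. Its sum satisfies $X=z\bar s+\bar B(X,X)$. If $X=0$, then all iterates vanish and there is nothing to prove. Otherwise, let $E$ be the space of vectors $Y$ for which
$$\|Y\|_X=\inf\{c\ge0:\ -cX\preceq Y\preceq cX\}$$
is finite. This quantity is a norm on $E$, because $K$ is closed and contains no line. The operator
$$JY=\bar B(X,Y)+\bar B(Y,X)$$
preserves $K$, and $JX=2(X-z\bar s)\preceq2X$. Therefore $J$ maps $E$ into itself, and its restriction to $E$ satisfies
$$\|J\|_X\le2,\qquad \|J^h\|_X=\|J^hX\|_X .$$

Let $a_h(T)$ be the number of nodes of $T$ at distance $h$ from the root. Applying $J$ once adds a new root, with an arbitrary label and an arbitrary sibling tree on either side. Consequently
\begin{equation}\label{depth}
J^hX=\sum_Ta_h(T)\,z^{|T|}v(T).
\end{equation}
We have $a_h(T)\le|T|$, and $a_h(T)=0$ unless $|T|>h$. Thus
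$$\|J^hX\|\le\sum_{n>h}n\,z^n\phi(\bar v_n),$$
which gives $\limsup_h\|J^hX\|^{1/h}\le z\sigma\le1/4$. All norms on $E$ are equivalent, so the restriction of $J$ to $E$ has spectral radius at most $1/4$. The constants of this equivalence play no further role: Lemma \ref{power}, applied with the norm $\|\cdot\|_X$, yields $J^{4D}X\preceq X/16$.

A tree of height at least $h$ has $a_h(T)\ge1$. By (\ref{depth}), therefore, $X-X_h\preceq J^hX$. With $h=4D$ we obtain
$$X_{4D+1}\preceq X\preceq\tfrac{16}{15}X_{4D}.\qedhere$$
\end{proof}

\section{Kronecker lifting}\label{kron}

Lemma \ref{summax} and Theorem \ref{test} lose only constant factors. To make these factors harmless we raise $\lambda$ to a power. As in \cite{PJ}, we keep only the distinct entries of the Kronecker power $x^{\otimes k}$. Thus $x^{[k]}\in\R^N$ denotes the vector of all monomials $x^\alpha$ of degree $k$ in the entries of $x\in\R^d$, and
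$$N=\binom{d+k-1}{k}.$$
For a bilinear map $B$, each entry of $B(x,y)^{[k]}$ is homogeneous of degree $k$ in $x$ and of degree $k$ in $y$. Reading off its coefficients defines a bilinear map $B^{[k]}$ on $\R^N$ with
\begin{equation}\label{ver}
B^{[k]}(x^{[k]},y^{[k]})=B(x,y)^{[k]} .
\end{equation}

\begin{lemma}\label{kr}
The system with starting vectors $s_i^{[k]}$ and maps $B_j^{[k]}$ has growth rate $\lambda^k$. Its coefficients are non-negative if those of the original system are. For integer data, they can be computed in time polynomial in $N$, $k$ and the length of the input.
\end{lemma}

\begin{proof}
By (\ref{ver}), the lifted value of a tree $T$ is $v(T)^{[k]}$, and $\|x^{[k]}\|=\|x\|^k$. This proves the first assertion. Each of the $N$ entries of $B(x,y)^{[k]}$ is a product of $k$ bilinear forms, which we expand one factor at a time. No subtraction is involved when the data are non-negative. Every partial product has at most $N^2$ monomials. If the coefficients of $B$ have absolute value at most $H\geq 1$, those of the partial products have absolute value at most $(d^2H)^k$.
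\end{proof}

A non-negative system, and hence each of its liftings, leaves the non-negative orthant invariant. For such systems Section \ref{cone} can be applied at once. For arbitrary signs we need one more step.

\section{Semi-definite lifting}\label{sdp}

Write a bilinear map on $\R^N$ as $B(x,y)=G(x\otimes y)$, where $G$ is an $N\times N^2$ matrix. For symmetric $N\times N$ matrices $X$ and $Y$, define
$$\hat B(X,Y)=G(X\otimes Y)G^\top .$$
The \emph{semi-definite lifting} of a system has starting vectors $s_is_i^\top$ and maps $\hat B_j$. It acts on the space of symmetric matrices, which has dimension $N(N+1)/2$.

\begin{lemma}\label{sd}
The semi-definite lifting leaves the cone of positive semi-definite matrices invariant, and it squares the growth rate.
\end{lemma}

\begin{proof}
If $X$ and $Y$ are positive semi-definite, then so are $X\otimes Y$ and $G(X\otimes Y)G^\top$. Moreover,
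$$\hat B(xx^\top,yy^\top)=G(x\otimes y)(x\otimes y)^\top G^\top=B(x,y)B(x,y)^\top .$$
The lifted value of $T$ is therefore $v(T)v(T)^\top$, whose norm is $\|v(T)\|^2$.
\end{proof}

Combining Lemmas \ref{summax}, \ref{kr} and \ref{sd} gives the following bounds.

\begin{theorem}\label{lift}
Let a bilinear system with arbitrary real coefficients be given. Apply the Kronecker lifting of order $k$ and then the semi-definite lifting, and let $\sigma_k$ be the total rate of the resulting system. Then
$$(4pq)^{-1/(2k)}\,\sigma_k^{1/(2k)}\le\lambda\le\sigma_k^{1/(2k)} .$$
In particular, $\lambda=\lim_{k\to\infty}\sigma_k^{1/(2k)}$. \qed
\end{theorem}

\section{Implementation and examples}\label{impl}

By an \emph{arithmetic operation} we mean an addition, subtraction, multiplication, division or comparison of rational numbers, whatever their length.

\begin{theorem}\label{main}
There is an algorithm that, given a rational bilinear system and a rational $\epsilon\in(0,1)$, computes a rational $\zeta$ with
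$$(1-\epsilon)\zeta\le\lambda\le\zeta .$$
Its number of arithmetic operations is polynomial in the length of the input, in $k=\lceil\epsilon^{-1}\log_2(128pq)\rceil$ and in $N=\binom{d+k-1}{k}$.
\end{theorem}

\begin{proof}
Multiplying all starting vectors and all maps by a common denominator $Q$ multiplies $v(T)$ by $Q^{2|T|-1}$, and hence $\lambda$ by $Q^2$. We may therefore assume that the coefficients are integers of absolute value at most $H\ge1$. A nonzero value then has norm at least $1$, and $g(n)\le(d^2H^2)^n$. So
\begin{equation}\label{range}
\lambda=0\qquad\text{or}\qquad 1\le\lambda\le d^2H^2 .
\end{equation}

Form the lifted system of Theorem \ref{lift}, of dimension $D=N(N+1)/2$. We say that $z$ is \emph{accepted} if the iterates (\ref{iter}) of this system satisfy
\begin{equation}\label{acc}
X_{4D+1}\preceq\tfrac32X_{4D}.
\end{equation}
Computing the iterates takes a number of operations polynomial in $N$ and $q$. Condition (\ref{acc}) asks whether an $N\times N$ matrix is positive semi-definite, and symmetric Gaussian elimination decides this with $O(N^3)$ operations. By Theorem \ref{test},
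\begin{equation}\label{dich}
z\text{ accepted}\ \Longrightarrow\ z\sigma_k\le4,\qquad\quad
z\text{ rejected}\ \Longrightarrow\ z\sigma_k>\tfrac14 .
\end{equation}

Start with $z=8$. If it is accepted, then $\lambda^{2k}\le\sigma_k\le1/2$. By (\ref{range}) we have $\lambda=0$, and we return $0$. Otherwise, halve $z$ until it is accepted. Since $\sigma_k\le4pq(d^2H^2)^{2k}$, this requires $O(k\log(2dH)+\log(pq))$ tests. At that point $z$ is accepted and $2z$ is rejected, so $\xi=4/z$ satisfies $\xi/32<\sigma_k\le\xi$. Theorem \ref{lift} gives
$$(128pq)^{-1/(2k)}\,\xi^{1/(2k)}\le\lambda\le\xi^{1/(2k)} .$$
By the choice of $k$, the factor on the left is at least $e^{-\epsilon/2}\ge1-\epsilon/2$. We return a rational number between $\xi^{1/(2k)}$ and $(1+\epsilon/2)\xi^{1/(2k)}$, found by bisection. Its relative accuracy is at least $(1-\epsilon/2)/(1+\epsilon/2)\ge1-\epsilon$.
\end{proof}

\begin{corollary}
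The growth rate of a bilinear system with rational coefficients of arbitrary sign is computable, uniformly in the system. \qed
\end{corollary}

For $p=q=1$, the guaranteed accuracy $128^{-1/(2k)}$ and the size $N$ of the matrices $X_h$ are as follows.
$$
\begin{array}{|r|c|r|r|}\hline
k&\text{Accuracy}&N\text{ for }d=2&N\text{ for }d=3\\ \hline
8&0.738&9&45\\
16&0.859&17&153\\
32&0.926&33&561\\
64&0.962&65&2145\\ \hline
\end{array}
$$

The length of the numbers can double at each step of (\ref{iter}). When there is no cancellation, rounding removes this difficulty.

\begin{theorem}\label{bit}
For systems with non-negative rational coefficients, the bound of Theorem \ref{main} holds for the running time on a deterministic Turing machine.
\end{theorem}

\begin{proof}
We follow the previous proof, but we use the Kronecker lifting of order $2k$ and the non-negative orthant, with no semi-definite lifting. The lifted system has growth rate $\lambda^{2k}$ and dimension $D\le N^2$. Condition (\ref{acc}) is now an entrywise comparison.

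We compute the iterates in floating point, with mantissas of $b$ bits and exponents of unrestricted length. Each entry of $X_{h+1}$ is a sum of at most $D^2+1$ non-negative terms, and each term is a constant times at most two entries of $X_h$. Zero entries are therefore computed exactly. Suppose that the nonzero entries of $X_h$ are correct up to a factor $e^{\pm\eta_h}$. Then we can take
$$\eta_{h+1}=2\eta_h+O(D^22^{-b}).$$
A suitable $b=O(D)$ ensures that $\eta_{4D+1}\le1/20$. The absolute values of the exponents are at most $2^{4D+1}$ times a polynomial in $D$, $k$ and the length of the input, so the exponents have polynomial length.

We test (\ref{acc}) on the computed vectors. As $\frac32e^{1/10}<2$ and $\frac{16}{15}e^{1/10}<\frac32$, both implications in (\ref{dich}) still follow from Theorem \ref{test}. The rest of the proof is unchanged.
\end{proof}

In applications one often measures only $\pi v(T)$, for a given rational linear map $\pi$. This reduces to the previous setting, as we now explain. A \emph{context} $C$ is a tree in which one leaf is replaced by a hole. We write $|C|$ for the number of its other leaves and $C[T]$ for the tree obtained by placing $T$ in the hole. By bilinearity, there is a linear map $L(C)$ such that
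$$v(C[T])=L(C)v(T).$$
The bare hole gives the identity map, and composing contexts multiplies their maps.

Let $W$ be the span of all values. Let $Z$ be the set of $x\in W$ such that $\pi L(C)x=0$ for every context $C$. Both spaces can be computed with polynomially many arithmetic operations. For $W$, we close the span of the starting vectors under the maps $B_j$. For $Z$, we close the span of the rows of $\pi$, viewed as functionals on $W$, under composition with $B_j(w,\cdot)$ and $B_j(\cdot,w)$, where $w$ runs through a basis of $W$.

The maps $B_j$ send $Z\times W$ and $W\times Z$ into $Z$, so they define a system on $W/Z$. For a suitable finite list of contexts $C_i$, including the bare hole, $\max_i\|\pi L(C_i)x\|$ is a norm on $W/Z$. Hence the quotient system has growth rate
$$\limsup_{n\to\infty}\ \max_{|T|=n}\|\pi v(T)\|^{1/n}.$$
If the original data are integers, this number satisfies (\ref{range}), and the algorithm of Theorem \ref{main} applies to the quotient.

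As an example, let $A_1,\dots,A_m$ be rational square matrices, and let $\mathcal L$ be a context-free language over $\{1,\dots,m\}$, given by a grammar in Chomsky normal form. Take for $V$ one copy of the space of matrices for each nonterminal. A rule $P\to a$ gives the starting vector equal to $A_a$ in copy $P$. A rule $P\to P'P''$ gives the map that places the product $x_{P'}y_{P''}$ in copy $P$. Trees that are not parse trees have value zero. Projecting on the copy of the start symbol, we obtain the following.

\begin{corollary}
The constrained joint spectral radius
$$\limsup_{n\to\infty}\ \max_{a_1\cdots a_n\in\mathcal L}\|A_{a_1}\cdots A_{a_n}\|^{1/n},$$
where an empty maximum is $0$, is computable. For a fixed grammar and a fixed relative accuracy, polynomially many arithmetic operations suffice. \qed
\end{corollary}

\section{Computational complexity analysis}\label{hard}

The dependence on $\epsilon$ cannot be made polynomial in general. Unless P=NP, relative accuracy $1-\epsilon$ for the joint spectral radius of two matrices with entries in $\{0,1\}$ cannot be achieved in time polynomial in their size and in $1/\epsilon$ \cite{BN}. This is the special case $p=2$, $q=1$ of our problem; see \cite{Ros2} for a reduction to $p=q=1$. Thus Theorem \ref{bit} cannot be improved to a fully polynomial scheme unless P=NP.

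For arbitrary signs, Theorem \ref{main} counts arithmetic operations and not bit operations. Allender et al.\ \cite{ABKM} proved that a computation with polynomially many arithmetic operations can be simulated in polynomial time with an oracle for the sign of an integer given by an arithmetic circuit. They also proved that this oracle lies in the counting hierarchy. For fixed $p$, $q$ and $\epsilon$, our approximation can therefore be computed in polynomial space.

A deterministic polynomial time algorithm would have a strong consequence. Testing whether a circuit computes the integer $0$ is equivalent to polynomial identity testing \cite{ABKM}, for which no such algorithm is known. Maru\v{s}i\'c and Worrell \cite{MW} reduced this problem to the equivalence of weighted tree automata. A similar construction applies here.

\begin{theorem}\label{pit}
Testing whether an arithmetic circuit computes the integer $0$ reduces in polynomial time to distinguishing $\lambda=0$ from $\lambda\ge1$, for integer systems with $p=q=1$.
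\end{theorem}

\begin{proof}
Let the circuit compute $a_0=1,a_1,\dots,a_h$, where each $a_j$ with $j\geq1$ is the sum, difference or product of two earlier numbers $a_i$ and $a_{i'}$. Take $V=E_0\oplus\dots\oplus E_h$, where $E_j=\R^{j+1}$ has coordinates numbered $0,\dots,j$. The starting vector is $1\in E_0$.

For $1\le j\le h$ and $x,y\in E_{j-1}$, let $B(x,y)\in E_j$ have coordinates $x_ly_0$ for $l<j$. Its last coordinate is $(x_i\pm x_{i'})y_0$ or $x_iy_{i'}$, according to the operation that defines $a_j$. For $x,y\in E_h$, let $B(x,y)=x_hy_h\,e$, where $e$ is the last basis vector of $E_h$. Products of vectors from different summands are zero.

The complete tree of height $j\le h$ has value $(a_0,\dots,a_j)\in E_j$. Any other tree with a nonzero value is assembled from $t\ge2$ complete trees of height $h$. Every tree assembled in this way has $t2^h$ leaves and value $a_h^te$. Hence $\lambda=|a_h|^{1/2^h}$.
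\end{proof}

\section{Approximation by periodic trees}\label{per}

Repeating a context $C$ produces a periodic sequence of trees, called a linear pattern in \cite{Bui1}. We now compare $\lambda$ with the rates of these sequences. Throughout this section we replace $V$ by the span of all values, which does not change $g(n)$, and we write $d$ for its dimension. The maps $L(C)$ act on this span.

For every tree $T$ we have $\|L(C)^jv(T)\|\le g(j|C|+|T|)$. Since the values span $V$, it follows that
\begin{equation}\label{low}
\rho(L(C))^{1/|C|}\le\lambda\qquad(|C|\ge1).
\end{equation}
For products of matrices, the supremum of these lower bounds is $\lambda$, by the theorem of Berger and Wang \cite{BW}. To treat trees we use two inequalities of Bochi \cite[Theorems A and B]{Bochi}. For each $d$ there are constants $a,b\ge1$ such that every finite set $\Sigma$ of $d\times d$ matrices, with joint spectral radius $\hat\rho$, has the following properties.
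\begin{enumerate}
\item[(A)] In every operator norm, each product of $d$ elements of $\Sigma$ has norm at most $a\,\hat\rho\,\max_{M\in\Sigma}\|M\|^{d-1}$.
\item[(B)] For some $j\le b$, there is a product $P$ of $j$ elements of $\Sigma$ with $\rho(P)^{1/j}\ge\hat\rho/b$.
\end{enumerate}
The uniformity of $a$ over all norms on $\R^d$ follows from the Euclidean case, because every norm is within a factor $\sqrt d$ of a Euclidean one.

The next lemma combines these inequalities with invariant polytopes of the kind used in \cite{Rote,Ros1}.

\begin{lemma}\label{poly}
There is a constant $\kappa$, depending only on $d$, with the following property. Suppose that $\lambda>0$ and let $m\ge2^{d+1}$ be an integer. Then there are $z>0$ and a context $C$ with $1\le|C|\le\kappa m$ such that
\begin{enumerate}
\item every vector $z^{|T|}v(T)$ lies in the convex hull of the vectors $\pm z^{|T'|}v(T')$ with $|T'|\le m$;
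\item $e^{-\kappa/m}/z\le\rho(L(C))^{1/|C|}\le\lambda\le1/z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of the values of the trees of height at most $j$ increases strictly with $j$ until it equals $V$. Hence $V$ is spanned by the values of trees with at most $2^{d-1}$ leaves. Write $w_z(T)=z^{|T|}v(T)$. The convex hull $U_z$ of the vectors $\pm w_z(T')$ with $|T'|\le m$ is then the unit ball of a norm $\|\cdot\|_z$. The function
$$\psi(z)=\max_{m<|T|\le2m}\|w_z(T)\|_z$$
is continuous for $z>0$. It tends to $0$ as $z\to0$, because each $v(T)$ in the maximum is a linear combination of values of trees with at most $m$ leaves.

We claim that $\psi(z)\le1$ implies $w_z(T)\in U_z$ for all $T$. We argue by induction on $|T|$, and we may assume that $|T|>m$. Descending from the root, always into a larger subtree, we reach a subtree $T_0$ with $m<|T_0|\le2m$. Write $T=C_0[T_0]$. The vector $w_z(T_0)$ is a convex combination of vectors $\pm w_z(T')$ with $|T'|\le m$. So $w_z(T)$ is the same combination of the vectors $\pm w_z(C_0[T'])$, and these trees are smaller than $T$. This proves the claim.

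In particular, $\psi(z)\le1$ implies $z\lambda\le1$. Since $\lambda>0$, we have $\psi(z)>1$ for large $z$. We can therefore choose $z$ with $\psi(z)=1$. For this $z$, assertion (1) holds and $\lambda\le1/z$. By (1), every map $z^{|C|}L(C)$ sends $U_z$ into itself.

Choose $T$ with $m<|T|\le2m$ and $\|w_z(T)\|_z=1$. Put $\ell=\lfloor m/2^{d+1}\rfloor\ge1$. Any tree $S$ with $|S|>\ell$ can be written as $S=C'[S']$ with
$$|C'|\ge\ell,\qquad |S'|+\ell>\tfrac12(|S|+\ell).$$
Indeed, descend into a larger subtree at each step, and stop as soon as at least $\ell$ leaves have been left aside. Before the last step the current subtree has more than $|S|-\ell$ leaves, and the last step keeps at least half of them. Since $|T|+\ell>2^{d+1}\ell$, we can apply this splitting $d$ times in succession. We obtain
$$T=C_1[C_2[\cdots C_d[T_d]\cdots]],\qquad \ell\le|C_i|\le2m .$$

The matrices $M_i=z^{|C_i|}L(C_i)$ have norm at most $1$ with respect to $\|\cdot\|_z$. Their product $M_1\cdots M_d$ has norm at least $1$, because it sends $w_z(T_d)\in U_z$ to $w_z(T)$. By (A), their joint spectral radius is at least $1/a$. By (B), some product of $j\le b$ of them has spectral radius at least $(ab)^{-j}$. This product equals $z^{|C|}L(C)$ for a context $C$ with $j\ell\le|C|\le2mj$. Therefore
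$$z\,\rho(L(C))^{1/|C|}\ge(ab)^{-1/\ell}.$$
We have $\ell\ge m/2^{d+2}$. Together with (\ref{low}), this proves the lemma with $\kappa=\max\{2b,\ 2^{d+2}\ln(ab)\}$.
\end{proof}

\begin{theorem}\label{bw}
For every real bilinear system and every integer $m\ge2^{d+1}$,
$$e^{-\kappa/m}\lambda\le\max_{1\le|C|\le\kappa m}\rho(L(C))^{1/|C|}\le\lambda .$$
Moreover, if $\lambda>0$, then
$$g(n)=O(n^r\lambda^n),\qquad r=2\kappa/\ln2 .$$
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{low}) and Lemma \ref{poly}. For the second, put $R_m=\max_{n\le m}g(n)\lambda^{-n}$ and take $z$ from Lemma \ref{poly}, so that $e^{-\kappa/m}\le z\lambda\le1$. By part (1) of that lemma,
$$z^ng(n)\le\max_{n'\le m}z^{n'}g(n')\le R_m\qquad\text{for all }n.$$
For $n\le2m$ this gives $g(n)\lambda^{-n}\le e^{2\kappa}R_m$. Thus $R_{2m}\le e^{2\kappa}R_m$ for all $m\ge2^{d+1}$, and $R_m=O(m^r)$.
\end{proof}

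Products of integer matrices grow either polynomially or exponentially; see \cite{BCH} and the references there. For trees, the corresponding dichotomy is known, with efficient algorithms, when the coefficients are non-negative integers \cite{GLN}. Theorem \ref{bw} removes the sign condition. It reduces the question to the classical criterion of bounded traces.

\begin{corollary}
For a bilinear system with integer coefficients, either $\lambda>1$ or $g(n)=O(n^r)$. It is decidable which of the two holds.
\end{corollary}

\begin{proof}
If $\lambda\le1$, then by (\ref{range}) either $\lambda=1$, or $\lambda=0$ and the integers $g(n)$ vanish for large $n$. The dichotomy now follows from Theorem \ref{bw}.

By the same theorem, $\lambda\le1$ holds if and only if $\rho(L(C))\le1$ for all contexts $C$. The maps $L(C)$ are closed under taking powers, and $\rho(L)=\limsup_j|\tr L^j|^{1/j}$. So the condition is equivalent to $|\tr L(C)|\le d$ for all $C$. These traces are integers, because $L(C)$ preserves the lattice of integer points in the span of the values. We must therefore decide whether
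\begin{equation}\label{trace}
\prod_{i=-d}^{d}\big(\tr L(C)-i\big)=0\qquad\text{for all }C .
\end{equation}

Define the Kronecker power $B^{\otimes j}$ of a bilinear map by
$$B^{\otimes j}(x_1\otimes\dots\otimes x_j,\ y_1\otimes\dots\otimes y_j)=B(x_1,y_1)\otimes\dots\otimes B(x_j,y_j),$$
with $B^{\otimes0}$ the product of real numbers. Form the direct sum of the Kronecker powers of the system of orders $0,\dots,2d+1$. In this system, the context $C$ acts as $\bigoplus_jL(C)^{\otimes j}$. Since $(\tr L)^j=\tr L^{\otimes j}$, the left side of (\ref{trace}) is a linear function of this matrix. It suffices to test (\ref{trace}) on a basis of the span of all such matrices. That span is the algebra generated by the identity and by the left and right multiplications by values of the new system. It can be computed by linear algebra over the rationals.
\end{proof}

\section{Discussion}

The liftings of \cite{BN} turn the maximum over all trees into a sum, and Theorem \ref{test} estimates the rate of that sum with a number of iterations that is independent of the coefficients. Together they show that bilinear systems admit an approximation scheme of the same form as the one for sets of matrices, provided that arithmetic operations are counted at unit cost.

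We have not determined the bit complexity for arbitrary signs. At fixed accuracy the problem is at least as hard as polynomial identity testing, and it is no harder than deciding the sign of an integer given by a circuit. It would be interesting to know whether a randomized polynomial time algorithm exists.

We have also made no attempt to optimize the exponent $r$ in Theorem \ref{bw}. For integer systems with $\lambda=1$, one may ask whether $\max_{j\le n}g(j)$ is always of order $n^t$ for an integer $t$, as it is for matrices \cite{BCH} and for non-negative systems \cite{GLN}.

\begin{thebibliography}{99}

\bibitem{ABKM} E. Allender, P. B\"urgisser, J. Kjeldgaard-Pedersen and P. B. Miltersen, On the complexity of numerical analysis, \emph{SIAM J. Comput.} 38 (2009).

\bibitem{BCH} J. P. Bell, M. Coons and K. G. Hare, Growth degree classification for finitely generated semigroups of integer matrices, arXiv:1410.5519.

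\bibitem{BW} M. A. Berger and Y. Wang, Bounded semigroups of matrices, \emph{Linear Algebra Appl.} 166 (1992).

\bibitem{BN} V. D. Blondel and Yu. Nesterov, Computationally efficient approximations of the joint spectral radius, \emph{SIAM J. Matrix Anal. Appl.} 27 (2005).

\bibitem{Bochi} J. Bochi, Inequalities for numerical invariants of sets of matrices, \emph{Linear Algebra Appl.} 368 (2003).

\bibitem{Bui1} V. Bui, Growth of bilinear maps, \emph{Linear Algebra Appl.} 624 (2021).

\bibitem{Bui2} V. Bui, Growth of bilinear maps II: bounds and orders, \emph{J. Algebraic Combin.} (2024).

\bibitem{Bui3} V. Bui, Growth of bilinear maps III: decidability, arXiv preprint (2022).

\bibitem{EKL} J. Esparza, S. Kiefer and M. Luttenberger, Computing the least fixed point of positive polynomial systems, \emph{SIAM J. Comput.} 39 (2010).

\bibitem{EY} K. Etessami and M. Yannakakis, Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations, \emph{J. ACM} 56 (2009).

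\bibitem{GLN} P. Gallot, N. Lhote and L. T. D. Nguy\^en, The structure of polynomial growth for tree automata/transducers and MSO set queries, arXiv:2501.10270.

\bibitem{MW} I. Maru\v{s}i\'c and J. Worrell, Complexity of equivalence and learning for multiplicity tree automata, \emph{J. Mach. Learn. Res.} 16 (2015).

\bibitem{PJ} P. A. Parrilo and A. Jadbabaie, Approximation of the joint spectral radius using sum of squares, \emph{Linear Algebra Appl.} 428 (2008).

\bibitem{Pro} V. Yu. Protasov, The generalized joint spectral radius. A geometric approach, \emph{Izv. Math.} 61 (1997).

\bibitem{Ros1} M. Rosenfeld, The growth rate over trees of any family of sets defined by a monadic second order formula is semi-computable, \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2021.

\bibitem{Ros2} M. Rosenfeld, It is undecidable whether the growth rate of a given bilinear system is 1, arXiv:2201.07630.

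\bibitem{Rote} G. Rote, The maximum number of minimal dominating sets in a tree, \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2019.

\end{thebibliography}

\end{document}
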